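# Klein–Gordon–Maxwell vortices exist at every frequency below the mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional Klein–Gordon–Maxwell system has a finite energy vortex of every winding number at every frequency below the mass. The nonlinearity need only satisfy conditions of Berestycki–Lions type, and the coupling is arbitrary. We also obtain ground states, and vortices whose frequency equals the mass. The main tool is an a priori bound on the charge, derived from the balance of forces across planes perpendicular to the vortex axis.

## 1. Introduction

Let $(r,\theta,x_3)$ be cylindrical coordinates on $\mathbb R^3$, let $\Sigma=\{r=0\}$, and put $e_\theta=r\nabla\theta$. For a matter field $u(x)e^{i(k\theta-\omega t)}$ with $k\in\mathbb Z$, the Klein–Gordon–Maxwell equations are

$$
\begin{aligned}
-\Delta u+\big[|k\nabla\theta-A|^2-(\omega-\phi)^2\big]u+W'(u)&=0,\\
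-\Delta\phi&=(\omega-\phi)u^2,\\
\nabla\times\nabla\times A&=(k\nabla\theta-A)u^2 .
\end{aligned}\tag{1}
$$

Here $W(s)=s^2/2-F(s)$ and $F(s)=\int_0^sf$.

Let $X$ be the Hilbert space of pairs $U=(u,A)$ with
$$u=u(r,x_3)\in H^1(\mathbb R^3),\qquad ku/r\in L^2,\qquad A=\alpha(r,x_3)e_\theta\in\mathcal D^{1,2}(\mathbb R^3)^3 .$$
A *solution* is a triple with $(u,A)\in X$, $\phi\in\mathcal D^{1,2}$ and $0\le u\not\equiv0$ that satisfies (1) in distributions on $\mathbb R^3\setminus\Sigma$. It is a *vortex* if $k\ne0$. Solutions have finite energy, and by Lemma 4 they satisfy (1) on all of $\mathbb R^3$. The last two equations show that $\phi\ne0$ exactly when $\omega\ne0$, and $A\neq0$ exactly when $k\neq0$. A *ground state* minimizes the action (3) among all solutions with the given $k$ and $\omega$.

### Previous results

Benci and Fortunato [4] assumed $F\in C^2$, $|f(s)|\le cs^{p-1}$ and $sf(s)\ge pF(s)>0$, with $2<p<6$. They found vortices for
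$$\omega^2<\min\{1,(p-2)/2\}.$$

The widest range known to me for vortices is due to d'Avenia, Mederski and Pomponio [7]. For subcritical $f\in C^1$ with $F>0$ and $sf'(s)\ge(\sigma-1)f(s)$, they found ground states when
$$\omega^2<\frac{4(\sigma-2)}{\sigma^2-4\sigma+8}\quad(2<\sigma<4),\qquad\qquad \omega^2<1\quad(\sigma\ge4).$$
They also treat nondecreasing $f(s)/s^3$, periodic coefficients and a Proca mass. For $f(s)=s^{p-1}$, their range is $\omega^2<4/5$ at $p=3$, and it shrinks to $\{0\}$ as $p\downarrow2$.

For $W\ge0$, vortices were found in [5] for small coupling; see also [12]. In those papers the frequency is an unknown and is not prescribed.

More is known for radial solutions, where $k=0$ and $A=0$. For $f(s)=s^{p-1}$, Azzollini, Pisani and Pomponio [3] reached $\omega^2<1$ for $p\geq 3$ and $\omega^2<(p-2)(4-p)$ for $p<3$. Azzollini's preprint [1] states radial existence for all $0<\omega<1$ under Berestycki–Lions conditions. His paper [2] treats $\omega=1$ for $3<p<6$. These works rely on radial symmetry.

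### New results

We use the following hypotheses.

* **(H1)** $f\in C([0,\infty))$, $f(s)=o(s)$ as $s\to0$, and $|f(s)|\le C_0(s+s^{p-1})$ for some $p\in(2,6)$.
* **(H2)** $W(s_0)<0$ for some $s_0>0$.
* **(H3)** $sf(s)\ge3F(s)$ for all $s\geq0$, and $f(s)\le s^2$ for small $s$.

Conditions (H1) and (H2) are of the type introduced in [6]. The hypotheses of [4] imply both, and they imply (H3) when $p>3$.

**Theorem 1.** *Assume (H1) and let $k\in\mathbb Z$.*

*(a) If (H2) holds, then (1) has a ground state for every $|\omega|<1$.*

*(b) If (H2) and (H3) hold, then (1) has a solution for $|\omega|=1$.*

*(c) There is no solution for $|\omega|>1$.*

Thus, for $W(s)=s^2/2-s^p/p$, vortices of every winding number exist for all $2<p<6$ and $|\omega|<1$. For $3\le p<6$ they exist **if and only if** $|\omega|\le1$. Part (c) is elementary and is included to show sharpness. The case $|\omega|=1$, $2<p<3$ is not settled here.

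Part (a) rests on the following estimate, which needs no sign or monotonicity condition on $f$.

**Theorem 2.** *Assume (H1) and $|\omega|<1$. There is a constant $C$ such that every solution, with action $I$, satisfies*
$$\int|\nabla u|^2+|k\nabla\theta-A|^2u^2+|\nabla A|^2\le 6I+C .$$

Introducing a coupling constant $q>0$ amounts, after multiplying all fields by $q$, to replacing $W$ by $W_q(s)=q^2W(s/q)$. This preserves (H1) and (H2), so Theorem 1(a) holds for every coupling. We also obtain vortices of prescribed frequency for potentials that may be nonnegative.

**Corollary 3.** *Assume (H1), $|\omega|<1$, and $W(s_0)<\omega^2s_0^2/2$ for some $s_0>0$. For each $k$ and all sufficiently small $q>0$, system (1) with potential $W_q$ has a ground state of frequency $\omega$.*

**Outline.** In the Pohozaev identity, only the electric energy has the wrong sign, and it is bounded by the charge. If the charge were comparable to a large $\int|\nabla u|^2$, screening would force much of it into a long, sparse chain of lumps near the axis. We show that such a chain cannot be in equilibrium. Its Coulomb repulsion exceeds the combined magnetic attraction and tension of the matter field.

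## 2. Preliminaries

Throughout, (H1) holds and $f(s)=0$ for $s<0$. Changing the sign of $A$ if necessary, we assume $k\ge0$.

### The action

We use the reduction of [4]. For $u\in H^1$, let
$$Q(u)=\min_{\Phi\in\mathcal D^{1,2}}\int|\nabla\Phi|^2+(1-\Phi)^2u^2 .$$
The minimizer $\Phi=\Phi_u$ is the unique solution in $\mathcal D^{1,2}$ of $-\Delta\Phi=(1-\Phi)u^2$. Truncation gives $0\le\Phi\le1$. The second equation of (1) says that $\phi=\omega\Phi_u$. Write
$$v=1-\Phi,\qquad \mathbf b=k\nabla\theta-A,\qquad \rho=u^2v,\qquad \mathbf j=u^2\mathbf b,$$
$$T=\int|\nabla u|^2,\qquad K=T+\int|\mathbf b|^2u^2,\qquad H=\int|\nabla A|^2,\qquad E=\int|\nabla\Phi|^2 .$$
Testing the equation for $\Phi$ with $\Phi$ gives
$$E=\int u^2v\Phi\le Q=\int\rho\le\int u^2 .\tag{2}$$

The action is
$$I(U)=\tfrac12(K+H)+\int W(u)-\tfrac{\omega^2}2Q(u).\tag{3}$$
It is $C^1$ on $X$, and $Q'(u)\varphi=2\int v^2u\varphi$; see [4] and [7, §2].

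The space $X$ is the fixed space of the $O(2)$-action $(u,A)\mapsto(u\circ g^{-1},(\det g)\,gA\circ g^{-1})$, which preserves (3). Its vector fields are divergence free. By symmetric criticality [13] and the density of test functions supported off $\Sigma$, solutions are exactly the critical points of $I$ on $X$ with $0\le u\not\equiv0$. If $|\omega|<1$, testing with the negative part of $u$ shows that every critical point has $u\ge0$.

Put $\mathcal N(U)^2=K+H+\|u\|_2^2$. Since $\|ku/r\|_2\le\|u\mathbf b\|_2+\|A\|_6\|u\|_3$, we have
$$\|U\|_X\le C\big(\mathcal N(U)+\mathcal N(U)^2\big).\tag{4}$$

### Regularity

We use the following local boundedness estimate. If $u\geq0$ satisfies $-\Delta u\le C(u+u^{p-1})$ in $B_1$ and $\|u\|_{H^1(B_1)}\le L$, then
$$\sup_{B_{3/4}}u\le C(L)\,\|u\|_{L^2(B_1)} .\tag{5}$$
This is Moser's estimate [8, Theorem 4.1]. It applies because $u^{p-2}$ is bounded in $L^{6/(p-2)}$ and $6/(p-2)>3/2$.

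**Lemma 4.** *For any $\omega$, every solution has the following properties.*

1. *$\psi=ue^{ik\theta}\in H^2\cap W^{1,\infty}$, and $u,\Phi,A\to0$ at infinity.*
2. *$\rho,\mathbf j\in L^1\cap L^\infty$, and $\Phi,A$ are their Newton potentials.*
3. *$u>0$ off $\Sigma$, and (1) holds in distributions on $\mathbb R^3$.*
4. *$\mathbf b=he_\theta$, where $0\le h\le k/r$ and $\Delta h=(r^{-2}+u^2)h$ off $\Sigma$.*

*Moreover,*
$$-\Delta u+(1-\omega^2v^2)u\le f(u)\quad\text{weakly in }\mathbb R^3.\tag{6}$$

*Proof.* The axis has zero capacity. Thus, for $\varphi\in C_c^\infty(\mathbb R^3)$, there are cutoffs $0\le\chi_n\le1$ vanishing near $\Sigma$ with $\chi_n\varphi\to\varphi$ in $H^1$. Dropping the nonnegative term $|\mathbf b|^2u$ and using these cutoffs gives (6). By (5), $u$ is bounded and tends to zero.

Hence $-\Delta A=\mathbf j\in L^2$ and $-\Delta\Phi=\rho\in L^2$. Since $A,\Phi\in L^6$, interior estimates show that they are continuous and tend to zero.

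With $D=\nabla-iA$, the function $\psi\in H^1$ solves
$$D^2\psi=\big(1-\omega^2v^2-f(u)/u\big)\psi\tag{7}$$
off $\Sigma$, and hence on $\mathbb R^3$. The coefficients are bounded, so $\psi\in H^2$ and then $\psi\in W^{2,6}\subset W^{1,\infty}$.

Since $ku/r\le|\nabla\psi|$, the field $u\mathbf b$ is bounded. This gives item 2. It also gives $|\mathbf b|^2u\in L^1_{\rm loc}$, so the cutoffs extend the first equation across $\Sigma$. Positivity follows from the strong maximum principle.

Finally, $h=k/r-\alpha$, and off $\Sigma$ we have
$$-\Delta\alpha+(r^{-2}+u^2)\alpha=ku^2/r,\qquad -\Delta h+(r^{-2}+u^2)h=0 .$$
Since $\alpha\to0$ at $\Sigma$ and at infinity, the maximum principle gives $\alpha\ge0$ and $h\ge0$. ∎

*Proof of Theorem 1(c).* If $|\omega|>1$, Lemma 4 gives $u>0$ and $-\Delta u\ge\frac12(\omega^2-1)u$ for large $r$. Arbitrarily large balls would then have first Dirichlet eigenvalue at least $\frac12(\omega^2-1)$, which is false. ∎

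### The stress tensor

The electric repulsion (up to a factor $\omega^2$) and the magnetic attraction across the plane $x_3=t$ are
$$\mathcal E(t)=\iint_{x_3<t<y_3}\frac{y_3-x_3}{4\pi|x-y|^3}\,\rho(x)\rho(y),\qquad 
\mathcal M(t)=\iint_{x_3<t<y_3}\frac{y_3-x_3}{4\pi|x-y|^3}\,\mathbf j(x)\cdot\mathbf j(y).$$

**Lemma 5.** *Every solution satisfies*
$$3I=K+2H-\omega^2E\tag{8}$$
*and, for almost every $t$,*
$$\omega^2\mathcal E(t)\le\mathcal M(t)+\int_{x_3=t}\Big(\tfrac12|D\psi|^2+W(u)\Big).\tag{9}$$

*Proof.* Note that $|D\psi|^2=|\nabla u|^2+h^2u^2$ and $\mathbf j=\operatorname{Im}(\bar\psi D\psi)$. Put
$$\ell=\tfrac12|D\psi|^2+W(u)-\tfrac12\omega^2v^2u^2,\qquad S_{ab}=\operatorname{Re}(\overline{D_a\psi}\,D_b\psi)-\delta_{ab}\ell,\qquad \mathbf H=\nabla\times A .$$
Equation (7) and the relation $[D_a,D_b]=-i(\partial_aA_b-\partial_bA_a)$ give
$$\operatorname{div}S=-\omega^2\rho\nabla\Phi+\mathbf j\times\mathbf H .\tag{10}$$
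Both $S$ and the right side are integrable.

Since $\rho=-\Delta\Phi$ and $\mathbf j=\nabla\times\mathbf H$, the integrable tensor
$$S-\omega^2\big(\nabla\Phi\otimes\nabla\Phi-\tfrac12|\nabla\Phi|^2\mathrm{Id}\big)-\big(\mathbf H\otimes\mathbf H-\tfrac12|\mathbf H|^2\mathrm{Id}\big)$$
is divergence free. Testing with $x\chi(x/R)$, for a cutoff $\chi$, and letting $R\to\infty$ shows that its trace has integral zero:
$$K-3\int\ell+\tfrac12\omega^2E+\tfrac12H=0 .$$
As $\int\ell=I-\frac12H+\frac12\omega^2E$, this is (8).

Next integrate the third component of (10) over $\{x_3<t\}$. Since $A_3=0$, for almost every $t$ we get
$$\int_{x_3=t}S_{33}=\int_{x_3<t}\big(-\omega^2\rho\,\partial_3\Phi+\mathbf j\cdot\partial_3A\big)=-\omega^2\mathcal E(t)+\mathcal M(t).$$
For the last equality, insert the Newton potentials. Pairs of points that both lie below the plane cancel by antisymmetry. Now (9) follows from $-S_{33}\le\frac12|D\psi|^2+W(u)$. ∎

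## 3. The a priori estimate

Let $|\omega|<1$. Define $m>0$ by $2m^2=1-\omega^2$, and choose $\delta>0$ such that $|f(s)|\le m^2s$ on $[0,2\delta]$. **Constants in the estimates for solutions in this section depend only on $k,\omega,p,C_0,\delta$.**

Fix a solution. By (6),
$$\Delta u\ge m^2u\quad\text{in every open set on which }u\le2\delta .\tag{11}$$
Testing (6) with $u$ and using $|f(s)|\le m^2s+Cs^5$ gives $T+m^2\|u\|_2^2\le CT^3$. Hence
$$T\ge c>0,\qquad\|u\|_2^2\le CT^3 .\tag{12}$$

### 3.1. Screening

Let $\bar u(x)$ be the mean of $u$ over $B_1(x)$.

**Lemma 6.** *There is $\eta>0$ such that the following holds whenever $\int_{B_1(x)}|\nabla u|^2<\eta$.*

1. *If $\bar u(x)\le\delta$, then $u(x)\le2\delta$ and $\bar u(x)<\delta$.*
2. *If $\bar u(x)>\delta$, then $u\ge\delta/2$ on at least half of $B_1(x)$.*

*Proof.* Poincaré's inequality gives $\|u-\bar u(x)\|_{L^2(B_1(x))}\le C\sqrt\eta$. This proves item 2 for small $\eta$.

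In case 1, estimate (5) bounds $u$ on $B_{3/4}(x)$, so $-\Delta u\le C$ there. For $y\in B_{1/2}(x)$ and $s\le1/4$, the mean value inequality gives
$$u(y)\le\delta+Cs^{-3/2}\sqrt\eta+Cs^2 .$$
Choose $s$, and then $\eta$, so that the right side is at most $2\delta$.

Now test (11) with a fixed nonzero cutoff $\chi\geq0$ supported in $B_{1/2}(x)$. This gives $m^2\int u\chi\le C\sqrt\eta$. Therefore $\bar u(x)\le C\sqrt\eta$, which is less than $\delta$ after decreasing $\eta$. ∎

Let
$$\Gamma_0=\Big\{x:\int_{B_1(x)}|\nabla u|^2\ge\eta\Big\}.$$
Call $x\notin\Gamma_0$ *exterior* if $\bar u(x)<\delta$ and *interior* if $\bar u(x)>\delta$. By Lemma 6 and continuity, a connected set disjoint from $\Gamma_0$ is entirely exterior or entirely interior. Since $\bar u\to0$ at infinity, a plane disjoint from $\Gamma_0$ is exterior. The compact set $\Gamma_0$ is nonempty, since otherwise (11) would force $u=0$.

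Let $\Gamma$ be the union of $\Gamma_0$ and its orthogonal projection onto $\Sigma$, and put $d(x)=\operatorname{dist}(x,\Gamma)$. Every point of $\Sigma\setminus\Gamma$ is exterior, because its horizontal plane misses $\Gamma_0$.

Choose a maximal subset of $\Gamma_0$ with mutual distances at least $2$. Adjoin its projection onto $\Sigma$, and call the resulting set $Y$. Every point of $\Gamma$ is within distance $2$ of $Y$. Therefore
$$\#Y\le 2T/\eta,\qquad e^{-cd(x)}\le e^{2c}\sum_{\gamma\in Y}e^{-c|x-\gamma|}\quad(c>0).\tag{13}$$

Define $\mu=u^2rh$, so that $\mathbf j=\mu e_\theta/r$ and $0\le\mu\le ku^2$. Up to a constant factor, $\mu$ is the density of magnetic moment.

**Lemma 7.** *At exterior points, $u(x)\le Ce^{-cd(x)}$. At all points,*
$$\int_{B_1(x)}(\rho+\mu)\le Ce^{-cd(x)} .\tag{14}$$

*Proof.* Write $d=d(x)$. If $x$ is exterior, so is $B_d(x)$. Compare $u$, using (11), with a multiple of $\sinh(m|y-x|)/|y-x|$. This gives $u(x)\le2\delta\,md/\sinh(md)$, which proves the first claim.

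*A uniform bound.* If $w\ge0$ and $\Delta w\ge u^2w$ in $B_2(x)$, then testing with a cutoff gives
$$\int_{B_1(x)}u^2w\le C\int_{B_2(x)}w.\tag{15}$$
This applies to $w=v\le1$, for which $u^2w=\rho$. When $r(x)\ge4$, it also applies to $w(y)=r(x)h(y)$. On $B_{r(x)/2}(x)$, this second function satisfies $w\le2k$ and $\mu\le2u^2w$.

When $r(x)<4$, test $-\Delta A=\mathbf j$ with the smooth field $\chi\,re_\theta$, where $\chi\geq0$ equals $1$ on $B_1(x)$ and is supported in $B_2(x)$. Since $|A|\le k/r$, we get $\int\chi\mu\le C$.

So the left side of (14) is always bounded, and we may assume $d\ge10$. For exterior $x$, (14) follows from the first claim, since $\rho+\mu\le(1+k)u^2$.

*Interior points.* Let $x$ be interior. Then $B_d(x)$ is interior and misses $\Sigma$, so $r(x)\ge d$. Both choices of $w$ are therefore bounded by $1+2k$ and satisfy $\Delta w\ge u^2w$ in $B_{d/2}(x)$.

For $y\in B_d(x)$, Lemma 6(2) and Poincaré's inequality give
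$$\int_{B_1(y)}\varphi^2\le C\int_{B_1(y)}\big(|\nabla\varphi|^2+u^2\varphi^2\big).$$
Take $\varphi=\chi w$, with $\chi$ supported in $B_{d/2}(x)$, and integrate in $y$. Then test $\Delta w\geq u^2w$ with $\chi^2w$. We obtain
$$\int\chi^2w^2\le C\int\big(|\nabla(\chi w)|^2+u^2\chi^2w^2\big)\le C\int|\nabla\chi|^2w^2 .$$
For $s+1\le d/2$, this bounds $\int_{B_s(x)}w^2$ by $C\int_{B_{s+1}(x)\setminus B_s(x)}w^2$. Equivalently,
$$\int_{B_s(x)}w^2\le\frac C{C+1}\int_{B_{s+1}(x)}w^2 .$$
Iterating gives $\int_{B_2(x)}w^2\le Cd^3e^{-cd}$. Now apply (15). ∎

### 3.2. The force across a gap

For $n\in\mathbb Z$, put
$$P(n)=\sum_{\gamma\in Y}(1+|n-\gamma_3|)^{-2}.$$
By (13),
$$\sum_nP(n)^{2/3}\le\sum_{\gamma\in Y}\sum_n(1+|n-\gamma_3|)^{-4/3}\le CT.\tag{16}$$
Call $n$ *free* if $|n-\gamma_3|\ge10$ for every $\gamma\in Y$.

**Lemma 8.** *If $\omega\ne0$ and $n$ is free, then $\int_n^{n+1}\mathcal E(t)\,dt\le CP(n)^2$.*

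*Proof.* We estimate the right side of (9).

The slab $|x_3-n|\le4$ is exterior. On it, $u\le2\delta$, $|W(u)|\le Cu^2$ and $(1-\omega^2v^2)u\ge f(u)$. Test the first equation of (1) with $\chi(x_3)^2u$, and use Lemma 7 and (13):
$$\int_{|x_3-n|<2}\big(|D\psi|^2+u^2\big)\le C\int_{|x_3-n|<3}u^2\le C\sum_{\gamma\in Y}e^{-c|n-\gamma_3|}\le CP(n)^2.\tag{17}$$
This controls the last term of (9) after integration in $t$.

Fix $t\in(n,n+1)$ and split $\mathcal M(t)$ according to the size of $\zeta=y_3-x_3$.

*The part $\zeta\le1$.* The kernel $y_3(4\pi|y|^3)^{-1}\mathbf 1_{0<y_3\le1}$ has integral $1/2$. By Young's inequality, this part is at most $\frac12\int_{|x_3-n|<2}|\mathbf j|^2$. In this slab $|\mathbf j|\le2\delta|D\psi|$, so (17) applies.

*The part $\zeta>1$.* Let $r,r'$ be the distances of $x,y$ from the axis, and let $\vartheta$ be the difference of their angles. Then
$$\mathbf j(x)\cdot\mathbf j(y)=\frac{\mu(x)\mu(y)\cos\vartheta}{rr'},\qquad |x-y|^2=r^2+r'^2-2rr'\cos\vartheta+\zeta^2 .$$
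An integration by parts gives
$$\int_0^{2\pi}\frac{\zeta\cos\vartheta}{rr'|x-y|^3}\,d\vartheta=3\int_0^{2\pi}\frac{\zeta\sin^2\vartheta}{|x-y|^5}\,d\vartheta\le\frac{3\pi}{\zeta^4}.$$
Since $\zeta\ge\max\{1,|x_3-t|,|y_3-t|\}$, this part is at most
$$C\Big(\int\frac{\mu(x)\,dx}{(1+|x_3-t|)^2}\Big)^2 .$$
By (13) and (14), the integral in parentheses is at most
$$C\sum_{\gamma\in Y}\int \frac{e^{-c|x-\gamma|}}{(1+|x_3-n|)^{2}}\,dx\le CP(n).\qquad∎$$

### 3.3. Points on a line

**Lemma 9.** *Let $z_1<\dots<z_N$ and $\Lambda\geq1$. For $1\le j<N$, put*
$$G_j=\sum_{i\le j<l}(z_l-z_i)^{-2},\qquad g_j=(z_{j+1}-z_j)\,G_j^{1/3}.$$
*Suppose that*
$$\max_j\sum_{i\ne j}|z_i-z_j|^{-1}\le\Lambda\qquad\text{and}\qquad\sum_jg_j\le\Lambda N.$$
*Then $N$ is bounded by a constant depending only on $\Lambda$.*

*Proof.* Assume $N>6$, and extend $g$ by zero to $\mathbb Z$. By the Hardy–Littlewood weak type inequality, the centred maximal function of $g$ exceeds $18\Lambda$ at no more than $3\|g\|_1/(18\Lambda)\le N/6$ integers. Hence some integer $j_0\in[N/3,2N/3]$ satisfies
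$$\sum_{|j-j_0|\le n}g_j\le54\Lambda n\qquad\text{for all }n\ge1.\tag{18}$$
Let $M=108\Lambda$, and let $s_*$ be the largest integer with $2^{s_*}<N/3$. Define
$$a_s=2^{-s}\big(z_{j_0+2^s}-z_{j_0-2^s}\big),\qquad0\le s\le s_* .$$

Since $G_j\ge(z_{j+1}-z_j)^{-2}$, we have $z_{j+1}-z_j\le g_j^3$. So (18) gives the rough bound $a_{s_*}\le M^34^{s_*}$.

Let $s<s_*$ and $j_0-2^s\le j<j_0+2^s$. The interval $[j_0-2^{s+1},j_0+2^{s+1}]$ contains at least $2^s$ indices $i\le j$ and at least $2^s$ indices $l>j$. Thus $G_j\ge(2a_{s+1})^{-2}$. Summing $g_j$ over these $j$ and using (18), we get
$$a_s\le Ma_{s+1}^{2/3},\qquad\text{that is,}\qquad a_s/M^3\le(a_{s+1}/M^3)^{2/3}.$$
Since $s_*(2/3)^{s_*/2}\le2$, iteration yields $a_s\le16M^3$ for all $s\le s_*/2$.

For $1\le s\le s_*/2$, the indices $j_0+2^{s-1}<i\le j_0+2^s$ therefore contribute at least $1/(32M^3)$ to $\sum_{i\neq j_0}|z_i-z_{j_0}|^{-1}$. Hence $\lfloor s_*/2\rfloor\le32M^3\Lambda$, which bounds $N$. ∎

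### 3.4. The charge bound

**Proposition 10.** *If $0<|\omega|<1$, every solution satisfies $Q\le\frac12T+C$.*

*Proof.* For $\xi\in\mathbb Z^3$, let $Q_\xi$ be the integral of $\rho$ over the cube $\xi+[0,1)^3$. By (13) and (14), there is $C_1$ with
$$Q_\xi\le C_1,\qquad\sum_\xi Q_\xi^{1/2}\le C_1T .$$
In particular $Q\le CT$. It therefore suffices to assume $Q>T/2$ and prove $T\le C$.

*Step 1: many cubes are charged.* Put $\beta=(4C_1)^{-2}$, and call a cube *charged* if $Q_\xi\ge\beta$. The other cubes carry total charge at most $\sqrt\beta\,C_1T=T/4$. So there are at least $T/(4C_1)$ charged cubes.

*Step 2: charged cubes lie near the axis.* Let $x$ be the centre of a charged cube, and let $r=r(x)$. Rotate $B_1(x)$ about the axis through the angles $4i/r$, for integers $1\le i\le r/2$. The resulting balls are disjoint and each carries charge at least $\beta$. The $i$-th lies within distance $5i$ of $x$. Thus
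$$1\ge\Phi(x)\ge\frac{\beta}{20\pi}\sum_{1\le i\le r/2}\frac1i ,$$
and so $r\le C$.

*Step 3: extracting a chain.* By Step 2, only boundedly many charged cubes have the same height $\xi_3$. Choose one cube at each occupied height, and keep the heights of the more frequent parity. We get $N\ge cT$ charged cubes, with integer heights $z_1<\dots<z_N$ and $z_{j+1}-z_j\ge2$.

If $x$ and $y$ lie in the $i$-th and $j$-th of these cubes, with $i\ne j$, then
$$\tfrac12|z_i-z_j|\le|x_3-y_3|\le|x-y|\le C|z_i-z_j|.\tag{19}$$
Hence $\Phi\le1$ implies
$$\max_j\sum_{i\ne j}|z_i-z_j|^{-1}\le C.\tag{20}$$
For $i\le j<l$ we have $(z_l-z_i)^2\ge(z_{j+1}-z_i)(z_l-z_j)$. So (20) also gives $G_j\le C$, with $G_j$ as in Lemma 9.

*Step 4: force balance.* Let $n$ be an integer with $z_j<n<z_{j+1}$. By (19), $\mathcal E(t)\ge cG_j$ for $n<t<n+1$. If $n$ is free, Lemma 8 gives
$$G_j\le CP(n)^2 .$$
If $n$ is not free, the same inequality holds because $P(n)\ge11^{-2}$ and $G_j\le C$.

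There are at least $(z_{j+1}-z_j)/2$ integers strictly between $z_j$ and $z_{j+1}$. Therefore (16) yields
$$\sum_j(z_{j+1}-z_j)G_j^{1/3}\le C\sum_nP(n)^{2/3}\le CT\le CN .$$
By this estimate, (20) and Lemma 9, we have $N\le C$. Hence $T\le C$. ∎

*Proof of Theorem 2.* For $\omega=0$, the claim follows from (8). Otherwise (8), (2) and Proposition 10 give
$$3I\ge K+2H-Q\ge\tfrac12K+2H-C.\qquad∎$$

By Theorem 2, (12) and (4), **the action is bounded below on solutions, and solutions with action bounded above form a bounded subset of $X$.** These bounds are uniform over nonlinearities with the same $p,C_0,\delta$.

## 4. Existence below the mass

In this section $|\omega|<1$. We first record a concentration-compactness argument in the manner of Lions [11].

**Lemma 11.** *Let $(U_n)$ be bounded in $X$, with $I'(U_n)\to0$, $I(U_n)\to\kappa$ and $\liminf\|U_n\|_X>0$. Along a subsequence, there are $J\ge1$ solutions $U^1,\dots,U^J$ and real numbers $t_n^i$ such that*
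$$U_n(\cdot+t_n^ie_3)\rightharpoonup U^i,\qquad|t_n^i-t_n^l|\to\infty\ \ (i\ne l),\qquad\sum_{i=1}^JI(U^i)\le\kappa .$$

*Proof.* If $u_n\rightharpoonup u$ in $H^1$, then $\Phi_{u_n}\rightharpoonup\Phi_u$, by (2), Rellich's theorem and uniqueness. Using test functions compactly supported off $\Sigma$, we see that every weak limit of axial translates of $U_n$ is a critical point.

Consider families of mutually diverging axial translations, along subsequences, whose weak limits have $u^i\ne0$. By (12), each such limit carries a fixed positive amount of $\int|\nabla u_n|^2$. So there is a family of maximal size $J\ge0$.

Put $\Omega_{n,R}=\mathbb R^3\setminus\bigcup_iB_R(t_n^ie_3)$. We claim that
$$\lim_{R\to\infty}\limsup_n\sup_{x\in\Omega_{n,R}}\|u_n\|_{L^2(B_1(x))}=0 .$$
Otherwise, along a subsequence, there are balls $B_1(x_n)$ that carry a fixed amount of $\int u_n^2$ and move away from all the centres $t_n^ie_3$. Rotational symmetry and the $L^2$ bound force $r(x_n)$ to be bounded. The heights of $x_n$ then give another translation, contradicting maximality.

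Summing the Gagliardo–Nirenberg inequality over unit balls gives
$$\int_{\Omega_{n,R}}|u_n|^{10/3}\le C\|u_n\|_{H^1}^2\sup_{x\in\Omega_{n,R}}\|u_n\|_{L^2(B_1(x))}^{4/3}.$$
By interpolation,
$$\lim_{R\to\infty}\limsup_n\|u_n\|_{L^s(\Omega_{n,R})}=0\qquad(2<s<6).\tag{21}$$

Suppose $J=0$. Then $\int f(u_n)u_n\to0$, and $\partial_uI(U_n)u_n\to0$ gives $K_n+\|u_n\|_2^2\to0$. Next, $\partial_AI(U_n)A_n\to0$ gives
$$H_n=\int u_n^2\mathbf b_n\cdot A_n+o(1)\to0.$$
By (4), $U_n\to0$, a contradiction. Hence $J\geq 1$.

Finally,
$$I(U)-\tfrac12\partial_uI(U)u=\tfrac12H+\int\Big(\tfrac12f(u)u-F(u)-\tfrac{\omega^2}2u^2v\Phi\Big).$$
For each $\varepsilon>0$, the last integrand is bounded in absolute value by $\varepsilon u^2+C_\varepsilon|u|^p+u^2\Phi$. Along our sequence, its integral over $\Omega_{n,R}$ is negligible, by (21) with $s=p$ and $s=12/5$. Its integral over each $B_R(t_n^ie_3)$ converges by Rellich's theorem. Apply weak lower semicontinuity to $\int|\nabla A_n|^2$ on these disjoint balls, and let $R\to\infty$. This gives $\kappa\ge\sum_iI(U^i)$. ∎

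We also use Jeanjean's form of Struwe's monotonicity trick, which was applied to the radial problem in [3].

**Monotonicity theorem** [10, Theorem 1.1]. *Let $I_\lambda=\mathsf A-\lambda\mathsf B$, $\lambda\in[1,2]$, be $C^1$ functionals on a Banach space, with $\mathsf B\ge0$ and $\mathsf A(U)\to\infty$ as $\|U\|\to\infty$. Suppose that, for every $\lambda$, the mountain pass level $c_\lambda$ between two fixed points exceeds the value of $I_\lambda$ at both points. Then, for almost every $\lambda$, $I_\lambda$ has a bounded Palais–Smale sequence at level $c_\lambda$.*

**Proposition 12.** *If $I(U_*)<0$ for some $U_*\in X$, then there is a ground state. Its action is at most $\max_{0\le t\le1}I(tU_*)$.*

*Proof. Existence of a solution.* Let $f^\pm\geq0$ be the positive and negative parts of $f$. For $1\le\lambda\le2$, let $I_\lambda$ be the action with nonlinearity $f_\lambda=\lambda f^+-f^-$. Since $|f_\lambda|\le2|f|$, the constants of Section 3 can be chosen independently of $\lambda$.

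Write $I_\lambda=\mathsf A-\lambda\mathsf B$, where $\mathsf B(U)=\int_{\mathbb R^3}\int_0^{u}f^+\ge0$. By (2), $\mathsf A\ge m^2\mathcal N^2$, so $\mathsf A$ is coercive by (4). Moreover,
$$I_\lambda\ge c\,\mathcal N^2-C\mathcal N^p,\qquad I_\lambda(U_*)\le I(U_*)<0 .$$
The mountain pass levels between $0$ and $U_*$ therefore satisfy
$$0<c_\lambda\le c_1\le\max_{0\le t\le1}I(tU_*).$$

Apply the monotonicity theorem and then Lemma 11 to $I_\lambda$. We obtain $\lambda_n\downarrow1$ and solutions $U_n$ for $f_{\lambda_n}$ with $I_{\lambda_n}(U_n)\le c_1$. Here we use that, if finitely many numbers have sum at most $c_1>0$, then one of them is at most $c_1$.

By Section 3, $(U_n)$ is bounded in $X$, and by (12) it stays away from zero. Hence $I'(U_n)\to0$ and $\limsup I(U_n)\le c_1$. A second application of Lemma 11 gives a solution for $f$ with action at most $c_1$.

*Existence of a ground state.* Let $\kappa$ be the infimum of $I$ over solutions, and let $(U_n)$ be a minimizing sequence of solutions. By Section 3, $\kappa$ is finite and Lemma 11 applies.

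If $\omega=0$, every solution has positive action by (8). Hence $I(U^1)\le\kappa$.

If $\omega\ne0$, we claim that $J=1$. Otherwise we may assume $L_n=t_n^2-t_n^1\to+\infty$. Since $Q(u^i)>0$, balls of a fixed radius about $t_n^1e_3$ and $t_n^2e_3$ carry charges bounded below. The sets $Y$ associated with $U_n$ have bounded cardinality. So the middle third of $(t_n^1,t_n^2)$ contains an integer at distance at least $cL_n$ from the heights of all points of $Y$. At this integer, Lemma 8 gives
$$cL_n^{-2}\le CL_n^{-4},$$
which is impossible for large $n$. Thus $J=1$, and again $I(U^1)\le\kappa$. In both cases $U^1$ is a ground state. ∎

*Proof of Theorem 1(a).* Approximate $s_0$ times the indicator function of a solid torus around $\Sigma$. This gives a symmetric function $0\le u\in C_c^\infty(\mathbb R^3\setminus\Sigma)$ with $\int W(u)<0$. For large $t$, independently of $\omega$,
$$I(u(\cdot/t),0)\le\frac t2\int\Big(|\nabla u|^2+\frac{k^2u^2}{r^2}\Big)+t^3\int W(u)<0 .$$
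Apply Proposition 12. ∎

Since $I$ is nonincreasing in $\omega^2$, this proof also bounds the actions of the ground states from above, uniformly for $|\omega|<1$.

*Proof of Corollary 3.* The same construction gives $u$ with
$$\int\Big(\tfrac12|\nabla u|^2+\frac{k^2u^2}{2r^2}+W(u)-\tfrac{\omega^2}2u^2\Big)<0 .$$
For the potential $W_q$, the quantity $q^{-2}I(qu,0)$ equals this integral plus $\frac{\omega^2}2\int\Phi_{qu}u^2$. The extra term is $O(q^2)$, because $\Phi_{qu}\le q^2(4\pi|x|)^{-1}*u^2$. So Proposition 12 applies for small $q$. ∎

## 5. The limiting frequency

We prove Theorem 1(b). Replacing $(\omega,\phi)$ by $(-\omega,-\phi)$ if necessary, we may assume $\omega=1$. Take $\omega_n\uparrow1$ and ground states $U_n$ with actions bounded above. In this section constants are independent of $n$, and we omit the index in Steps 1 and 2. Fix $\delta_0\in(0,1/4]$ such that $f(s)\le s^2$ on $[0,\delta_0]$.

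**Step 1: bounds.** Put $V=\int(1-\omega_n^2v^2)u^2$ and $M=\int u^3$. Since $1-v^2=2v\Phi+\Phi^2\geq\Phi$,
$$V\ge2E+\|\Phi u\|_2^2\ge\int\Phi u^2.\tag{22}$$
Testing the first equation with $u$ and using (H3) gives $K+V=\int f(u)u\ge3\int F(u)$. Consequently
$$6I=3(K+V+H-\omega_n^2E)-6\int F(u)\ge K+V+3H-3\omega_n^2E .$$
Subtracting (8) and using (22), we get $3I\ge H+\|\Phi u\|_2^2$. Together with (8), this yields
$$H+\|\Phi u\|_2^2\le C,\qquad K\le E+C.\tag{23}$$

Testing the equation for $\Phi$ with $u$ gives
$$M=\int\nabla\Phi\cdot\nabla u+\int\Phi u^3\le\sqrt{EK}+\int\Phi u^3.\tag{24}$$
The last integral is at most $\|\Phi u\|_2\|u\|_3\|u\|_6\le CM^{1/3}K^{1/2}$.

Suppose that $E\to\infty$ along a subsequence. Then (23), (24) and Young's inequality give $M\le(1+o(1))E$. Test (6) with $\tau(u)$, where
$$\tau(s)=\min\{s,\tfrac12(\delta_0-s)_+\}.$$
Since $\tau'\ge-1/2$ and $f(s)\tau(s)\le s^3$, we obtain
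$$2\int_{u\le\delta_0/3}u^2v\Phi\le\tfrac12K+M .$$
On the remaining set,
$$\int_{u>\delta_0/3}u^2v\Phi\le\|\Phi u\|_2\,(3M/\delta_0)^{1/2}=o(E).$$
By (2), these two estimates give $2E\le(\frac32+o(1))E$, a contradiction. Hence $E$, $K$ and $H$ are bounded.

**Step 2: nonvanishing.** If $u\le\delta_0$ everywhere, then (22) and (24) give
$$K+V\le M\le\tfrac12(K+E)+\delta_0V\le\tfrac12(K+V),$$
which is impossible. So $\sup u>\delta_0$.

**Step 3: passage to the limit.** The functions $u_n$ are bounded in $\mathcal D^{1,2}$, and hence in $H^1$ of every unit ball, uniformly in its centre. By (5), they are uniformly bounded. By (5) and Step 2, there are points $x_n$ with $\|u_n\|_{L^2(B_1(x_n))}\ge c$. Rotational symmetry and the $L^6$ bound force $r(x_n)\le C$.

After an axial translation, a subsequence of $(u_n,\Phi_n,A_n)$ converges, weakly in $\mathcal D^{1,2}$ and almost everywhere, to a symmetric triple $(u,\Phi,A)$. It satisfies $0\le u\not\equiv0$ and $0\le\Phi\le1$, and $u\mathbf b\in L^2$ by Fatou's lemma.

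Since $|\mathbf b_n|\le k/r$, dominated convergence shows that the limit solves (1) off $\Sigma$, with $\omega=1$ and $\phi=\Phi$. Inequality (6) and the equation $-\Delta\Phi=u^2v$ pass to the limit on all of $\mathbb R^3$. By (5) and interior estimates, $u$ and $\Phi$ tend to zero at infinity.

**Step 4: finite energy.** It remains to show that $u\in L^2$. We compare $u$ with $\Phi$, an idea used for radial problems by Ianni and Ruiz [9] and by Azzollini [2]. Since $\Phi$ is nonnegative, nonzero and superharmonic, $\Phi\ge c/|x|$ for $|x|\ge1$.

We use the following comparison. Suppose that a bounded function $w\in H^1_{\rm loc}$ tends to zero at infinity and satisfies $\Delta w\ge c|x|^{-1}w$ for large $|x|$, with $c>0$. Then $w\le C|x|^{-2}$. Indeed, $\Delta|x|^{-2}=2|x|^{-4}\le c|x|^{-3}$ for large $|x|$, so the weak maximum principle applies.

For large $|x|$ we have $u\le\delta_0$ and $v\ge2/3$. There (6) gives
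$$\Delta\big(u-\tfrac32\Phi\big)\ge(1-v^2)u-u^2+\tfrac32vu^2\ge\Phi u\ge\frac c{|x|}\big(u-\tfrac32\Phi\big).$$
Hence $u\le\frac32\Phi+C|x|^{-2}=(\frac32+o(1))\Phi$. Using (6) again, for large $|x|$ we get
$$\Delta u\ge\big(\Phi(2-\Phi)-u\big)u\ge\tfrac14\Phi u\ge\frac{c}{4|x|}u .$$
So $u\le C|x|^{-2}$, and therefore $u\in H^1$. Finally, $ku/r\le|u\mathbf b|+|uA|\in L^2$. Thus $(u,A)\in X$, and $(u,\Phi,A)$ is a solution with $\omega=1$. ∎
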